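\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{problem}{Problem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}[thm]{Example}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\ip}[2]{\left\langle#1,#2\right\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\di}{\,\mathrm d}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{Copies of $c_0$ in Fig\`a-Talamanca--Herz algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for $p\ne2$ the Fig\`a-Talamanca--Herz algebra $A_p(G)$ is not weakly sequentially complete, and even contains a complemented copy of $c_0$, whenever $G$ is a non-compact abelian group or a discrete group with an infinite abelian subgroup. The proof rests on a block truncation of nuclear operators. We also show that Cohen's idempotent theorem fails for $p\neq2$, and that Sidon sets are exactly the sets on which the kernel of every convolution operator on $\ell^p$ is absolutely summable.
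\end{abstract}

\maketitle

\section{Introduction}

Preduals of algebras of operators often resemble $L^1$ in their weak topology. For preduals of von Neumann algebras this is classical. For nuclear operators between $\ell^p$ spaces it was made precise by Hamhalter and Kalenda \cite{HK}, who computed the measures of weak non-compactness there. Rodr\'{\i}guez \cite{Rod} adapted their method to prove, among other things, weak sequential completeness of a class of projective tensor products.

The preduals of algebras of convolution operators on $L^p(G)$ are natural quotients of spaces of nuclear operators. They were introduced by Fig\`a-Talamanca \cite{FT} and Herz \cite{Herz71}, see the monograph \cite{Der}. Whether they are weakly sequentially complete is an old question. In this paper we answer it in the negative. We first fix the notation and review what is known.

Scalars are complex, $1<p<\infty$, and $p^*$ is the dual exponent. Given a measure $\mu$, we write $\ip fg=\int fg\di\mu$, and $P_C$ denotes multiplication by the indicator function $\one_C$ of a measurable set $C$. The space $N(L^p(\mu))$ of nuclear operators, with the nuclear norm $\norm{\cdot}_N$, is identified with $L^p(\mu)\widehat\otimes_\pi L^{p^*}(\mu)$, the tensor $f\otimes g$ being the operator $\ip{\cdot}{g}f$. Its dual is the space $L(L^p(\mu))$ of bounded operators, under the \emph{trace duality}
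$$\ip{T}{f\otimes g}=\ip{Tf}{g}$$
(see \cite[Section 2.2 and Corollary 4.8]{Ryan}).

Let $G$ be a locally compact group, let $\abs{\cdot}$ be a left Haar measure and put $(\lambda(s)f)(t)=f(s^{-1}t)$. The formula
$$\pi(f\otimes g)(s)=\ip{\lambda(s)f}{g},\qquad s\in G,$$
defines a contraction $\pi:N(L^p(G))\to C_0(G)$. Its range with the quotient norm is the \emph{Fig\`a-Talamanca--Herz algebra} $A_p(G)$. It is a Banach algebra under pointwise operations \cite{Herz71}. Some authors exchange $p$ and $p^*$ in this definition, which is immaterial for the problems below.

We next recall the key lemma of \cite{HK}, which we state in a special case.

\begin{thma}\label{T:A} \cite[Lemma 3.5]{HK}
Let $(C_\gamma)$ be pairwise disjoint finite subsets of a set $J$. Then every $S\in N(\ell^p(J))$ satisfies
$$\Big\|\sum_\gamma P_{C_\gamma}SP_{C_\gamma}\Big\|_N=\sum_\gamma\norm{P_{C_\gamma}SP_{C_\gamma}}_N\le\norm S_N.$$
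\end{thma}

So the truncation to a block diagonal is a contraction with values in an $\ell^1$-sum. In \cite{HK} this is used to describe weak compactness, first for nuclear operators and then for preduals of suitable subalgebras of $L(\ell^2(J))$.

For the algebras $A_p(G)$ two positive results are available. The first holds because $A_2(G)$ is the predual of the group von Neumann algebra.

\begin{thma}\label{T:B} \cite{Eym}, \cite[Corollary III.5.2]{Tak}
The space $A_2(G)$ is weakly sequentially complete for every locally compact group $G$.
\end{thma}

The second concerns compact groups. It is known (see \cite{LP} for finer results), and we include the short argument since it shows how the space of nuclear operators enters.

\begin{thma}\label{T:C}
If $G$ is compact, then $A_p(G)$ is weakly sequentially complete for every $p\in(1,\infty)$.
\end{thma}

\begin{proof}
Normalize the Haar measure and define a contraction $Q$ on $N(L^p(G))$ by
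$$Q(f\otimes g)=\int_G f(\cdot\,w)\otimes g(\cdot\,w)\di w.$$
Then $\pi Q=\pi$, and $Q(S)$ is the integral operator with kernel $(x,y)\mapsto\pi(S)(yx^{-1})$. Hence $Q$ factors through $\pi$, and $A_p(G)$ is isometric to the range of $Q$.

Any sequence in $N(L^p(G))$ lies in a complemented subspace $L^p(\Sigma)\widehat\otimes_\pi L^{p^*}(\Sigma)$ with $\Sigma$ a countably generated $\sigma$-algebra. The space $L^p(\Sigma)$ has an unconditional basis. By \cite[Corollary 10]{Lewis}, the projective tensor product of two weakly sequentially complete spaces is weakly sequentially complete if one of them has an unconditional basis. The assertion follows.
\end{proof}

These results lead to the following question.

\begin{problem}\label{P:1}
Let $p\ne2$. Is $A_p(G)$ weakly sequentially complete for every locally compact group $G$? What if $G=\Z$ or $G=\mathbb R$?
\end{problem}

The question arises in particular in the study of Arens products, where weak sequential completeness is the ingredient available only for $p=2$ (cf.\ \cite{For,LU}). As far as we know, it has not been decided for any non-compact abelian group.

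Two related problems ask whether classical theorems on $A_2(G)$ extend to other exponents. The \emph{coset ring} of a discrete group is the ring of sets generated by the cosets of its subgroups. For abelian $G$, Cohen's theorem \cite{Cohen} says that $\one_E$ is a pointwise multiplier of $A_2(G)$ if and only if $E$ belongs to the coset ring.

\begin{problem}\label{P:2}
Let $G$ be a discrete abelian group and $p\ne2$. If $\one_E$ is a multiplier of $A_p(G)$, must $E$ belong to the coset ring? Must the hull of a closed ideal of $A_p(G)$ with a bounded approximate identity belong to the coset ring?
\end{problem}

Runde \cite{Runde} gave positive answers for idempotents of norm one and for approximate identities bounded by one. For the description of such ideals when $p=2$, see \cite{FKLS}.

Finally, for abelian $G$ the centre of $A_2(G)^{**}$, with the first Arens product, is just $A_2(G)$ \cite{LL}. One says that $A_2(G)$ is \emph{strongly Arens irregular}.

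\begin{problem}\label{P:3}
Let $G$ be abelian and $p\neq2$. Is $A_p(G)$ strongly Arens irregular?
\end{problem}

All three problems have a negative answer for every $p\ne2$, already for $G=\Z$. The next section contains the exact statements.

\section{Main results}

There are three theorems. The first is about nuclear operators, and the other two apply it to groups. We put
$$\kappa_p=\tfrac12\abs{2^{-(p-1)^2}-2^{-1}}.$$
Note that $\kappa_p>0$ exactly when $p\ne2$.

In Theorem~\ref{T:A} one keeps the blocks on the diagonal. We index the blocks by the vertices of a cube, that is, by the subsets of $[n]=\{1,\dots,n\}$, and keep the blocks which correspond to its edges.

\begin{thm}\label{T:N}
Let $p\in(1,\infty)\setminus\{2\}$, let $\mu$ be a measure and let $(C_F)_{F\subset[n]}$ be pairwise disjoint measurable sets. Write $P_F=P_{C_F}$ and
$$\Psi_j(S)=\sum_{F\subset[n]\setminus\{j\}}P_FSP_{F\cup\{j\}},\qquad S\in N(L^p(\mu)),\ j\in[n].$$
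Then for all scalars $a_1,\dots,a_n$ the following hold.
\begin{itemize}
\item[(a)] For each $S\in N(L^p(\mu))$,
$$\Big\|\sum_{j=1}^na_j\Psi_j(S)\Big\|_N\le\frac1{\kappa_p}\max_j\abs{a_j}\,\norm S_N.$$
\item[(b)] For each $T\in L(L^p(\mu))$,
$$\Big\|\sum_{j=1}^na_j\sum_{F\subset[n]\setminus\{j\}}P_{F\cup\{j\}}TP_F\Big\|\le\frac1{\kappa_p}\max_j\abs{a_j}\,\norm T.$$
\end{itemize}
\end{thm}

The point is that the constant does not depend on $n$. The theorem is proved in Section~\ref{s:N} by showing that the diagonal truncation is the centre of an analytic polydisc of contractions. The operators $\Psi_j$ are, up to a factor, the partial derivatives at the centre. By Example~\ref{ex} the theorem is false for $p=2$, and the constant has the right order as $p\to2$.

The second theorem solves Problem~\ref{P:1}.

\begin{thm}\label{T:G}
Let $p\in(1,\infty)\setminus\{2\}$ and let $G$ be a locally compact group. Suppose that there are an abelian subgroup $H\subset G$ with non-compact closure and a compact neighbourhood $V$ of the unit such that $hV=Vh$ for all $h\in H$.
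\begin{itemize}
\item[(a)] $A_p(G)$ contains a complemented subspace isomorphic to $c_0$.
\item[(b)] $A_p(G)$ is not weakly sequentially complete, and it is not isomorphic to a complemented subspace of a dual Banach space.
\end{itemize}
\end{thm}

The hypothesis holds for every group with non-compact centre. It also holds for every discrete group with an infinite abelian subgroup, hence for all groups with an element of infinite order and, by \cite{HaKu}, for all infinite locally finite groups. Together with Theorems~\ref{T:B} and~\ref{T:C} we get a complete answer for abelian groups.

\begin{cor}
Let $G$ be a locally compact abelian group and $p\in(1,\infty)$. Then $A_p(G)$ is weakly sequentially complete if and only if $p=2$ or $G$ is compact.
\end{cor}

For discrete abelian groups we can say exactly which families of point masses $\delta_x=\one_{\{x\}}$ span $c_0$. Recall that $E\subset G$ is a \emph{Sidon set} if there is $K$ such that $\sum_x\abs{k(x)}\le K\|\widehat k\|_\infty$ for all finitely supported functions $k$ vanishing outside $E$. A \emph{convolution operator} on $\ell^p(G)$ is a bounded operator $T$ commuting with translations, and its \emph{kernel} is $k=T\delta_0$. We regard $c_0(E)$ as a space of functions on $G$ vanishing outside $E$.

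\begin{thm}\label{T:S}
Let $p\in(1,\infty)\setminus\{2\}$, let $G$ be a discrete abelian group and $E\subset G$. The following are equivalent.
\begin{itemize}
\item[(i)] $E$ is a Sidon set.
\item[(ii)] There is $K$ such that $\sum_{x\in E}\abs{k(x)}\le K\norm T$ for every convolution operator $T$ on $\ell^p(G)$ with kernel $k$.
\item[(iii)] $c_0(E)\subset A_p(G)$, and the norm of $A_p(G)$ is equivalent on $c_0(E)$ to the supremum norm.
\end{itemize}
\end{thm}

For instance, the proof shows that the kernel of any convolution operator $T$ on $\ell^p(\Z)$ satisfies
$$\sum_{j=0}^\infty\abs{k(2^j)}\le\frac2{\kappa_p}\norm T.$$
For $p=2$ no infinite set satisfies (ii) or (iii), by Theorem~\ref{T:B}. The last result solves Problems~\ref{P:2} and~\ref{P:3}.

\begin{cor}\label{C:D}
Let $p\in(1,\infty)\setminus\{2\}$ and let $G$ be a discrete group with an infinite abelian subgroup. There is an infinite set $E\subset G$ such that $A_p(G)$ is the direct sum of the closed ideals $c_0(E)$ and $\{u\in A_p(G);\, u|_E=0\}$. Moreover:
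\begin{itemize}
\item[(a)] $\one_E$ is a multiplier of $A_p(G)$, but $E$ is not in the coset ring.
\item[(b)] The ideal $c_0(E)$ has a bounded approximate identity, but its hull is not in the coset ring.
\item[(c)] The centre of $A_p(G)^{**}$ is strictly larger than $A_p(G)$.
\end{itemize}
\end{cor}

Theorem~\ref{T:G} is proved in Section~\ref{s:G}. Theorem~\ref{T:S} and Corollary~\ref{C:D} are proved in Section~\ref{s:D}.

\section{Truncations of nuclear operators}\label{s:N}

In this section we prove Theorem~\ref{T:N}. We will use the identities
\begin{equation}\label{eq:blocks}
P_C(f\otimes g)P_D=P_Cf\otimes P_Dg,\qquad \ip T{P_CSP_D}=\ip{P_DTP_C}S.
\end{equation}

The first lemma is a weighted form of the inequality in Theorem~\ref{T:A}, which corresponds to the case when $x_\alpha=y_\alpha$ are the unit vectors. It is the easy half of the known description of Schur multipliers on $L^p$ (see \cite{Herz74,Ben}).

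\begin{lemma}\label{L:schur}
Let $(C_\alpha)$ be a finite family of pairwise disjoint measurable sets and let $W$ be a finite set. Let $x_\alpha\in\ell^p(W)$ and $y_\alpha\in\ell^{p^*}(W)$ have norm at most one. Then
$$S\mapsto\sum_{\alpha,\beta}\ip{x_\alpha}{y_\beta}P_{C_\alpha}SP_{C_\beta}$$
is a contraction on $N(L^p(\mu))$.
\end{lemma}

\begin{proof}
It is enough to consider $S=f\otimes g$. By \eqref{eq:blocks} its image is $\sum_{w\in W}f_w\otimes g_w$, where
$$f_w=\sum_\alpha x_\alpha(w)P_{C_\alpha}f,\qquad g_w=\sum_\beta y_\beta(w)P_{C_\beta}g.$$
Since the sets $C_\alpha$ are disjoint,
$$\sum_w\norm{f_w}_p^p=\sum_\alpha\norm{x_\alpha}_p^p\norm{P_{C_\alpha}f}_p^p\le\norm f_p^p.$$
In the same way $\sum_w\norm{g_w}_{p^*}^{p^*}\le\norm g_{p^*}^{p^*}$. H\"older's inequality gives $\sum_w\norm{f_w}_p\norm{g_w}_{p^*}\le\norm f_p\norm g_{p^*}$.
\end{proof}

The next lemma is the only place where $p\ne2$ is needed. It records the classical fact that Birkhoff--James orthogonality is not symmetric in two-dimensional $\ell^p$.

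\begin{lemma}\label{L:two}
There are norm-one vectors $x_0,x_1\in\ell^p(\{1,2\})$ and $y_0,y_1\in\ell^{p^*}(\{1,2\})$ such that
$$\ip{x_0}{y_0}=\ip{x_1}{y_1}=1,\qquad\ip{x_1}{y_0}=0,\qquad\abs{\ip{x_0}{y_1}}\ge\kappa_p.$$
\end{lemma}

\begin{proof}
Put $r=\frac12$, $s=r^{p-1}$ and
\begin{align*}
x_0&=\frac{(1,r)}{(1+r^p)^{1/p}},& y_0&=\frac{(1,s)}{(1+r^p)^{1/p^*}},\\
x_1&=\frac{(s,-1)}{(1+s^p)^{1/p}},& y_1&=\frac{(s^{p-1},-1)}{(1+s^p)^{1/p^*}}.
\end{align*}
As $(p-1)p^*=p$, these vectors have norm one. The three equalities are immediate. Finally,
$$\ip{x_0}{y_1}=\frac{2^{-(p-1)^2}-2^{-1}}{(1+r^p)^{1/p}(1+s^p)^{1/p^*}},$$
and the denominator is at most $2$.
\end{proof}

Tensor powers of these vectors give the polydisc of contractions. For $z\in\mathbb C^n$ and $F\subset[n]$ we write $z^F=\prod_{j\in F}z_j$.

\begin{prop}\label{P:disc}
Let $(C_F)$ and $(P_F)$ be as in Theorem~\ref{T:N} and let $c=\ip{x_0}{y_1}$ be the number from Lemma~\ref{L:two}. If $\max_j\abs{z_j}\le1$, then
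$$\Theta_z(S)=\sum_{F\subset F'\subset[n]}(cz)^{F'\setminus F}P_FSP_{F'}$$
defines a contraction on $N(L^p(\mu))$.
\end{prop}

\begin{proof}
The operator $\Theta_z$ is affine in each variable $z_j$. By convexity we may therefore assume that $\abs{z_j}=1$ for all $j$. Let $W=\{1,2\}^n$ and define
$$x_F(w)=\overline{z^F}\prod_{j=1}^nx_{\one_F(j)}(w_j),\qquad y_F(w)=z^F\prod_{j=1}^ny_{\one_F(j)}(w_j),\qquad w\in W.$$
These are norm-one vectors of $\ell^p(W)$ and $\ell^{p^*}(W)$, respectively, and
$$\ip{x_F}{y_{F'}}=\overline{z^F}z^{F'}\prod_{j=1}^n\ip{x_{\one_F(j)}}{y_{\one_{F'}(j)}}.$$
The $j$-th factor of the product is $0$ if $j\in F\setminus F'$, it is $c$ if $j\in F'\setminus F$, and it is $1$ otherwise. Hence $\ip{x_F}{y_{F'}}=(cz)^{F'\setminus F}$ if $F\subset F'$, and $\ip{x_F}{y_{F'}}=0$ otherwise. Now apply Lemma~\ref{L:schur}.
\end{proof}

Observe that $\Theta_0(S)=\sum_FP_FSP_F$ is the diagonal truncation. It remains to extract the linear term of $\Theta_z$. Taking the first-order part of a product is a familiar device, used with Riesz products in \cite{Drury} and with holomorphic semigroups in \cite{Pis82}.

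\medskip

\noindent{\bf Proof of Theorem~\ref{T:N}.}
(a) We may assume that $\max_j\abs{a_j}\le1$. Put $a=(a_1,\dots,a_n)$. The map $\zeta\mapsto\Theta_{\zeta a}(S)$ is a polynomial with values in $N(L^p(\mu))$. Its linear term comes from the pairs $F\subset F'$ for which $F'\setminus F$ is a singleton. Thus
$$c\sum_{j=1}^na_j\Psi_j(S)=\frac1{2\pi}\int_0^{2\pi}e^{-it}\,\Theta_{e^{it}a}(S)\di t.$$
By Proposition~\ref{P:disc} the right-hand side has nuclear norm at most $\norm S_N$. Since $\abs c\ge\kappa_p$, the assertion follows.

(b) By \eqref{eq:blocks}, the map in (b) is the adjoint of $\sum_ja_j\Psi_j$ under the trace duality.\qed

\begin{example}\label{ex}
For $p=2$ the estimates of Theorem~\ref{T:N} hold with no constant independent of $n$. For $p\ne2$ any such constant is at least $(2e^2\eta)^{-1}$, where $\eta=\abs{1-2/p}$.
\end{example}

\begin{proof}
Let $\mu$ be the counting measure on the set of all subsets of $[n]$ and let $C_F=\{F\}$. Put $t=n^{-1/2}$ and let $T$ be the $n$-th tensor power of the matrix $\left(\begin{smallmatrix}1&it\\ it&1\end{smallmatrix}\right)$. On $\ell^2$ its norm is $(1+t^2)^{n/2}\le e^{1/2}$. On $\ell^1$ and on $\ell^\infty$ its norm is $(1+t)^n\le e^{\sqrt n}$. By the Riesz--Thorin theorem its norm on $\ell^p$ is at most $e^{\eta\sqrt n+1/2}$.

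Take $a_j=1$ for all $j$. The operator on the left in Theorem~\ref{T:N}(b) then has $n2^{n-1}$ entries equal to $it$, and its other entries vanish. Testing on constant vectors shows that its norm is at least $\sqrt n/2$. If $p=2$, let $n\to\infty$. Otherwise choose $n$ with $\eta^{-2}\le n\le2\eta^{-2}$.
\end{proof}

\section{Algebras on locally compact groups}\label{s:G}

Here we prove Theorem~\ref{T:G}. If the blocks are translates of one set by products of commuting elements, then $\pi$ sends all parallel edges of the cube to the same function. This is the content of the following proposition. For commuting $h_1,\dots,h_n\in G$ and $F\subset[n]$ we write $h_F=\prod_{j\in F}h_j$, the empty product being the unit.

\begin{prop}\label{P:cube}
Let $p\ne2$, let $V$ be a compact neighbourhood of the unit of $G$ and let $h_1,\dots,h_n\in G$ commute. Assume that $h_jV=Vh_j$ for each $j$ and that the sets $h_FV$, $F\subset[n]$, are pairwise disjoint. Put
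$$u_j(s)=\frac{\abs{sV\cap h_jV}}{\abs V},\qquad s\in G.$$
Then $u_j\in A_p(G)$, $u_j(h_j)=1$, $u_j(h_i)=0$ for $i\ne j$, and for all scalars $a_1,\dots,a_n$ we have
$$\max_j\abs{a_j}\le\Big\|\sum_{j=1}^na_ju_j\Big\|_{A_p(G)}\le\frac2{\kappa_p}\max_j\abs{a_j}.$$
\end{prop}

\begin{proof}
Note that $\pi(\one_A\otimes\one_B)(s)=\abs{sA\cap B}$ for sets $A,B$ of finite measure. Hence $u_j\in A_p(G)$. The values $u_j(h_i)$ are as stated because the sets $h_iV$ are disjoint. This gives the lower estimate, since the norm of $A_p(G)$ dominates the supremum norm.

Since $\abs{Vh_j}=\abs{h_jV}=\abs V$, the modular function equals one at $h_j$. So right translation by any $h_F$ preserves the Haar measure. Put $C_F=h_FV=Vh_F$. If $j\notin F$, commutativity gives $C_{F\cup\{j\}}=h_jh_FV=h_jVh_F$. Therefore
$$\pi(\one_{C_F}\otimes\one_{C_{F\cup\{j\}}})(s)=\abs{(sV\cap h_jV)h_F}=\abs V\,u_j(s).$$
Let $C=\bigcup_FC_F$ and $S=\one_C\otimes\one_C$. Then $\norm S_N=\abs C=2^n\abs V$. By \eqref{eq:blocks},
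$$\pi(\Psi_j(S))=\sum_{F\subset[n]\setminus\{j\}}\pi(\one_{C_F}\otimes\one_{C_{F\cup\{j\}}})=2^{n-1}\abs V\,u_j.$$
As $\pi$ is a contraction onto $A_p(G)$, Theorem~\ref{T:N}(a) yields
$$2^{n-1}\abs V\,\Big\|\sum_{j=1}^na_ju_j\Big\|_{A_p(G)}\le\frac{2^n\abs V}{\kappa_p}\max_j\abs{a_j}.$$
This is the upper estimate.
\end{proof}

The functions $u_j$ do not depend on $n$, so we can pass to an infinite sequence.

\medskip

\noindent{\bf Proof of Theorem~\ref{T:G}.}
(a) We choose $h_1,h_2,\ldots\in H$ inductively so that, for each $n$, the sets $h_FV$, $F\subset[n]$, are pairwise disjoint. Suppose that $n\ge0$ and $h_1,\dots,h_n$ have been chosen. The set
$$\bigcup_{F,F'\subset[n]}h_FVV^{-1}h_{F'}^{-1}$$
is compact, so we can take $h_{n+1}\in H$ outside it. Then $h_{n+1}h_{F'}V\cap h_FV=\emptyset$ for all $F,F'\subset[n]$. The sets $h_{n+1}h_{F'}V$ are also pairwise disjoint, which completes the induction step.

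Let $(u_j)$ be the functions from Proposition~\ref{P:cube}. By that proposition
$$U:c_0\to A_p(G),\qquad Ua=\sum_{j=1}^\infty a_ju_j,$$
is a well defined operator of norm at most $2/\kappa_p$.

A compact set $K$ contains only finitely many of the points $h_j$, because $KV$ has finite measure while the sets $h_jV$ are disjoint and have the same positive measure. Since $A_p(G)\subset C_0(G)$, the formula $Ru=(u(h_j))_j$ defines a contraction $R:A_p(G)\to c_0$. We have $RU=\operatorname{id}_{c_0}$. Hence $U$ is an isomorphic embedding and $UR$ is a projection onto its range.

(b) The sequence $(u_1+\dots+u_n)_n$ is the image under $U$ of the summing basis of $c_0$. So it is weakly Cauchy and does not converge weakly. If $A_p(G)$ were complemented in a dual space, the same would be true of $c_0$. Then $c_0$ would be complemented in its bidual $\ell^\infty$, contrary to Phillips' theorem.\qed

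\section{The case of discrete groups}\label{s:D}

A subset $B$ of an abelian group is \emph{quasi-independent} if distinct finite subsets of $B$ have distinct sums. We need the following theorem of Bourgain \cite{Bour}. It is a weighted version of Pisier's arithmetic characterization of Sidon sets \cite{Pis83}.

\begin{lemma}\label{L:bour} \cite{Bour}
Let $E$ be a Sidon set in a discrete abelian group with $0\notin E$. There is $\delta>0$ such that for every finitely supported function $b:E\to[0,\infty)$ there is a finite quasi-independent set $B\subset E$ with
$$\sum_{x\in B}b(x)\ge\delta\sum_{x\in E}b(x).$$
\end{lemma}

\noindent{\bf Proof of Theorem~\ref{T:S}.}
(i)$\Rightarrow$(ii) Let $T$ be a convolution operator with kernel $k$, so that $\ip{T\delta_y}{\delta_x}=k(x-y)$. Let $\{h_1,\dots,h_n\}$ be quasi-independent. The points $h_F=\sum_{j\in F}h_j$, $F\subset[n]$, are distinct. Apply Theorem~\ref{T:N}(a) with $C_F=\{h_F\}$ and $S=\one_C\otimes\one_C$, where $C=\bigcup_FC_F$. We have $\norm S_N=2^n$ and
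$$\ip T{\Psi_j(S)}=\sum_{F\subset[n]\setminus\{j\}}\ip{T\delta_{h_F}}{\delta_{h_F+h_j}}=2^{n-1}k(h_j).$$
Choosing unimodular $a_j$ with $a_jk(h_j)=\abs{k(h_j)}$, we obtain
$$\sum_{j=1}^n\abs{k(h_j)}\le\frac2{\kappa_p}\norm T.$$
Now apply Lemma~\ref{L:bour} to the restrictions of $\abs k$ to finite subsets of $E\setminus\{0\}$. Since $\abs{k(0)}\le\norm T$, we get (ii) with $K=1+2/(\delta\kappa_p)$.

(ii)$\Rightarrow$(iii) Let $\varphi\in A_p(G)^*$ and $T=\pi^*\varphi\in L(\ell^p(G))$. Since $\pi(\delta_y\otimes\delta_x)=\delta_{x-y}$, we have $\ip{T\delta_y}{\delta_x}=\varphi(\delta_{x-y})$. So $T$ is a convolution operator with kernel $k(x)=\varphi(\delta_x)$, and $\norm T\le\norm\varphi$. For a finitely supported $a\in c_0(E)$ we get
$$\abs{\varphi(a)}\le\norm a_\infty\sum_{x\in E}\abs{k(x)}\le K\norm a_\infty\norm\varphi.$$
Hence $\norm a_\infty\le\norm a_{A_p(G)}\le K\norm a_\infty$, and (iii) follows by density.

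(iii)$\Rightarrow$(i) Let $K$ be such that $\norm a_{A_p(G)}\le K\norm a_\infty$ on $c_0(E)$. Let $k$ be finitely supported in $E$ and put $T=\sum_xk(x)\lambda(x)$. For $S\in N(\ell^p(G))$ we have $\ip TS=\sum_xk(x)\pi(S)(x)$. Therefore
$$\Big|\sum_xk(x)u(x)\Big|\le\norm T\norm u_{A_p(G)},\qquad u\in A_p(G).$$
Taking $u\in c_0(E)$ with $\norm u_\infty\le1$ and $ku=\abs k$, we get $\norm k_1\le K\norm T$. On the other hand, the Riesz--Thorin theorem gives $\norm T\le\norm k_1^{\eta}\|\widehat k\|_\infty^{1-\eta}$ with $\eta=\abs{1-2/p}<1$. Thus $\norm k_1\le K^{1/(1-\eta)}\|\widehat k\|_\infty$.\qed

\medskip

\noindent{\bf Proof of Corollary~\ref{C:D}.}
Let $H\subset G$ be an infinite abelian subgroup. Follow the proof of Theorem~\ref{T:G} with $V$ consisting of the unit only, and put $E=\{h_j;\,j\in\mathbb N\}$. Then $u_j=\delta_{h_j}$, the range of $U$ is $c_0(E)$, and the projection $UR$ is multiplication by $\one_E$. This gives the decomposition into two closed ideals and shows that $\one_E$ is a multiplier.

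(a) Suppose that $E$ is in the coset ring of $G$. Intersecting the cosets with $H$, we see that $E$ is in the coset ring of $H$. Hence $\one_E$ is a multiplier of $A_2(H)$.

The previous paragraph applies to $H$ in place of $G$, with the same set $E$. So $E$ is a Sidon set in $H$ by Theorem~\ref{T:S}. Consequently, every element of $c_0(E)$ agrees on $E$ with a function from $A_2(H)$ \cite[Theorem 5.7.3]{Rudin}. Multiplying by $\one_E$, we get $c_0(E)\subset A_2(H)$. By the closed graph theorem the inclusion is bounded, and it is clearly bounded below. This contradicts Theorem~\ref{T:B}.

(b) The indicator functions of finite subsets of $E$ form a bounded approximate identity of $c_0(E)$. The hull of this ideal is $G\setminus E$, which is not in the coset ring by (a).

(c) Write $A_p(G)=I\oplus I'$, where $I=c_0(E)$ and $I'$ is the complementary ideal. Then $A_p(G)^{**}=I^{**}\oplus I'^{**}$. The Arens product is an iterated weak$^*$ limit of products in $A_p(G)$, so it is computed coordinatewise. The algebra $I^{**}$ is isomorphic to $\ell^\infty(E)$, which is commutative. Hence $I^{**}$ lies in the centre. It is not contained in $A_p(G)$, as $I$ is not reflexive.\qed

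\begin{remark}
The decomposition in Corollary~\ref{C:D} also shows that every permutation of $E$, extended by the identity outside $E$, induces an automorphism of $A_p(G)$. In particular, for $p\neq2$ the algebra $A_p(\Z)$ has continuum many automorphisms, while there are only countably many piecewise affine maps of $\Z$. So Cohen's description of the homomorphisms of $A_2(\Z)$ (see \cite[Chapter 4]{Rudin}) does not extend to other exponents either.
\end{remark}

\begin{remark}
We have not determined all the groups $G$ for which $A_p(G)$ is weakly sequentially complete. Proposition~\ref{P:cube} needs commuting elements and a neighbourhood which they normalize. It therefore gives no information on infinite discrete groups all of whose abelian subgroups are finite, or on the $ax+b$ group.
\end{remark}

\end{document}
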